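\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,mathtools}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dint}{\,\mathrm{d}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ldiv}{\operatorname{ldiv}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\begin{document}

\title[The thinnest shell]{Poisson-Voronoi cells have the thinnest shell in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a uniform point of the zero cell of a stationary Voronoi mosaic in $\R^n$, with the nucleus moved to the origin. We prove that, for large $n$, no process of nuclei makes $|Y|$ more concentrated than a Poisson process does. In particular, $\E(|Y|/(\E|Y|^2)^{1/2}-1)^2\ge(\pi^2/6-o(1))n^{-2}$, and the Poisson-Voronoi mosaic attains this bound. For Laguerre mosaics, the method gives the limit of Ludwig's constant for the best approximation of smooth convex bodies by polytopes, confirming a conjecture of Hoehner and Kur. Both results come from a sharp dimension-free inequality: a polyhedron of Gaussian measure $v$ whose facet hyperplanes lie within distance $t$ of the origin has Gaussian perimeter at most $t(v\ln(1/v)+o(1))$ as $t\to\infty$. This also yields asymptotically sharp anti-concentration bounds for Gaussian maxima, and the bound $0.316\,n^{1/4}$ for the Gaussian perimeter of convex bodies in large dimension.
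\end{abstract}

\maketitle

\section{Introduction}

Every locally finite set of points in $\R^n$ divides space into Voronoi cells, and a stationary point process gives in this way a stationary random mosaic; see \cite[Chapter 10]{SW}. In high dimensions, most of what is known about such mosaics concerns Poisson nuclei. The volume and the shape of the Poisson-Voronoi cell are studied in \cite{AS} and \cite{IKM}, for example.

O'Reilly \cite{OR} proposed to study the zero cell through thin-shell concentration. Let $Y$ be uniformly distributed in the centered zero cell, and consider
\begin{equation}\label{e:width}
\E\left(\frac{|Y|}{(\E|Y|^2)^{1/2}}-1\right)^2 .
\end{equation}
For isotropic log-concave vectors this quantity is $O(1/n)$, by the theorem of Klartag and Lehec \cite{KL}. The Poisson-Voronoi mosaic does much better. By \cite[Proposition 3.1]{OR}, if the intensity is $\lambda$ and $\kappa_n$ is the volume of the unit ball, then
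\begin{equation}\label{e:poisson}
\PP(|Y|>R)=e^{-\lambda\kappa_nR^n},\qquad \E|Y|^k=\frac{\Gamma(1+k/n)}{(\lambda\kappa_n)^{k/n}},
\end{equation}
so \eqref{e:width} is asymptotic to $\pi^2/(6n^2)$. For a Euclidean ball it is asymptotic to $1/n^2$. We ask whether a lattice, or any other carefully designed set of nuclei, can have a thinner shell than independent points.

The closest earlier results fix the intensity and bound the volume that balls of a given radius can cover. Erd\H{o}s, Few and Rogers \cite{EFR} bounded it from above in Euclidean space. Hoehner and Kur \cite{HK} showed that random caps are optimal among antipodal arrangements of $e^{o(\sqrt n)}$ equal caps on the sphere, and Ordentlich \cite{Ord} estimated the law of $|Y|$ for random lattices. Bounds of this type compare $|Y|$ with the radius of a ball of volume $1/\lambda$. They do not exclude a very thin shell at a larger radius. For that one needs an inequality in which the intensity does not appear.

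There are two reasons to want such an inequality. In data compression, $|Y|$ is the error made by replacing a signal with the nearest codeword, and \eqref{e:width} measures how uniform this error is. In convex geometry, Ludwig \cite{Lud} showed that the best approximation of a smooth convex body in $\R^{n+1}$ by polytopes with many facets is governed by a constant $\ldiv_n$. It measures how thin the shell of a Laguerre (weighted Voronoi) mosaic can be, and its value is known only for $n\le2$ \cite{Lud,BL}. It is bounded below by a positive constant \cite{LSW}, and Kur \cite{Kur} bounded it above using random polytopes. Hoehner and Kur \cite[Conjecture 1]{HK} conjectured that Kur's bound is asymptotically sharp. See \cite{GHK} for recent work on approximating the ball.

Our approach is to move the origin by a small Gaussian vector. This turns the complement of a union of balls into a polyhedron in Gaussian space, with an uncontrolled number of facets. Nazarov \cite{Naz} bounded the Gaussian perimeter of a polyhedron by erecting disjoint prisms on its facets, and we use his argument repeatedly. It loses a constant factor, however. To obtain the sharp constant, we compare the perimeter with the entropy produced by the heat flow, using de Bruijn's identity \cite{Stam}. Each facet produces at least as much entropy as a single half-space would, unless its contribution is cancelled by facets with obtuse normals. The main step is to show that such cancellation is rare. This statement is an analogue of Talagrand's positivity principle for spin glasses \cite{Tal}. His proof perturbs the model, which would destroy the fluctuations studied here. We deduce it instead from a convexity inequality proved by the Gaussian interpolation of Slepian and Kahane \cite{Kah}.

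The main results are as follows. Theorem \ref{t:gauss} is the sharp bound for Gaussian perimeter. Corollary \ref{c:max} and Theorem \ref{t:ball} apply it to Gaussian maxima and to the reverse isoperimetric problem of Ball and Nazarov. Theorem \ref{t:vor} shows that every sequence of stationary Voronoi mosaics satisfies, for each $s\ge1$ and uniformly in $R>0$,
\[\PP(|Y|>s^{1/n}R)\ge\PP(|Y|>R)^s-o(1)\qquad\text{as }n\to\infty,\]
and that \eqref{e:width} is at least $(\pi^2/6-o(1))n^{-2}$. By \eqref{e:poisson}, both bounds are attained by the Poisson-Voronoi mosaic. Theorem \ref{t:ldiv} proves the conjecture of Hoehner and Kur, so that $\ldiv_n\to0.1133\ldots$

\section{Preliminaries and notation}

A \emph{weighted set} is a nonempty locally finite set of nuclei $p\in\R^n$ with bounded real weights $w_p$. Its \emph{power function} is
\[P(x):=\min_p\,(|x-p|^2-w_p).\]
The sets on which a given nucleus attains the minimum form the Laguerre mosaic. For equal weights this is the Voronoi mosaic.

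Let $N$ be a stationary point process of finite intensity $\lambda$ that is almost surely nonempty. Let $Z_0$ be the cell of its Voronoi mosaic that contains the origin, and let $c(Z_0)$ be its nucleus. Given $N$, let $Y$ be uniform in $Z_0-c(Z_0)$. By \cite[Lemma 2.1]{OR}, $Y$ has density $\lambda\PP(x\in Z)$, where $Z$ is the typical cell. By Campbell's theorem, $-c(Z_0)$ has the same density. Thus
\begin{equation}\label{e:dist}
|Y|\overset{d}{=}\min_{p\in N}|p| .
\end{equation}

We write $\phi$ and $\Phi$ for the standard normal density and distribution function, and $\gamma$ for the standard Gaussian measure on $\R^n$. The letters $G,G',G''$ denote independent vectors with law $\gamma$. For a subset $A$ of a hypersurface, $\gamma^+(A)$ is the integral over $A$ of the density of $\gamma$ with respect to surface measure. Put
\[\Psi(v):=v\ln(1/v),\qquad v\in[0,1].\]
This function is continuous and concave, with maximum $1/e$ and integral $1/4$.

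A \emph{polyhedron} is given by finitely many distinct unit vectors $u_i$ and real \emph{offsets} $h_i$. We set
\[M(x):=\max_i\,(\ip{x}{u_i}-h_i),\qquad K_z:=\{M\le z\},\qquad K:=K_0 .\]
For almost every $x$ the maximum is attained at a single index $i(x)$, and we write $u(x):=u_{i(x)}=\nabla M(x)$ and $h(x):=h_{i(x)}$. The facets of $K_z$ are $F_i(z):=K_z\cap\{\ip{x}{u_i}=h_i+z\}$, and $F_i:=F_i(0)$. Deleting some of the half-spaces that define $K$ can only enlarge the remaining facets. By the coarea formula, $\gamma^+(F_i(z))$ is the density of $M(G)$ on the event $\{i(G)=i\}$.

We recall Nazarov's argument \cite{Naz}. For $z\ge0$ we have $F_i+zu_i\subset F_i(z)$, and hence
\begin{equation}\label{e:prism}
\gamma^+(F_i(z))\ge e^{-zh_i-z^2/2}\,\gamma^+(F_i).
\end{equation}
Integrate over $z>0$ and sum over $i$. Since $\int_0^\infty e^{-zb-z^2/2}\dint z\ge1/(b+1)$ for $b\ge0$, this gives
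\begin{equation}\label{e:naz}
\sum_{i:\,h_i\le b}\gamma^+(F_i)\le b+1,\qquad b\ge0 .
\end{equation}
Now let $X$ be Gaussian with mean $y$ and covariance $sI$. Applying \eqref{e:naz} to the polyhedra $(K_z-y)/\sqrt s$ shows that, for every interval $J$,
\begin{equation}\label{e:anti}
\PP\big(M(X)\in J,\ \ip{X-y}{u(X)}\le b\sqrt s\big)\le(b+1)|J|/\sqrt s .
\end{equation}

Finally, call a nondecreasing function $F:\R\to[0,1]$ \emph{dispersed} if
\begin{equation}\label{e:disp}
F(b)-F(a)\le\int_a^b\Psi(F(z))\dint z
\end{equation}
for all continuity points $a<b$. Equality holds for the Gumbel distribution function $\exp(-e^{-z})$. The consequences of \eqref{e:disp} that we need are collected in Lemma \ref{A:gumbel}.

\section{Gaussian Polyhedra}

For a polyhedron whose offsets are at most $t$, Nazarov's argument bounds the Gaussian perimeter by $(t+1)(1-\gamma(K))$. The following theorem gives the sharp dependence on $\gamma(K)$.

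\begin{theorem}\label{t:gauss}
For each $\eta\in(0,1]$ there is a function $\varepsilon_\eta$, with $\varepsilon_\eta(t)\to0$ as $t\to\infty$, such that the following holds. In every dimension, every polyhedron $K$ with $h_i\le t$ for all $i$, where $t\geq1$, satisfies
\[\sum_i\frac{\gamma^+(F_i)}{\max\{h_i,\eta t\}}\le\Psi(\gamma(K))+\varepsilon_\eta(t).\]
In particular, $\gamma^+(\partial K)\le t\,\big(\Psi(\gamma(K))+\varepsilon_1(t)\big)$.
\end{theorem}

\begin{cor}\label{c:max}
\textup{(i)} An intersection of $m$ half-spaces has Gaussian perimeter at most $(1/e+o(1))\sqrt{2\ln m}$ as $m\to\infty$.

\textup{(ii)} Let $M^{(k)}$ be the maximum of a finite centered Gaussian vector with unit variances and arbitrary correlations. If $\E M^{(k)}\to\infty$, then
\[\liminf_{k\to\infty}\,(\E M^{(k)})^2\Var M^{(k)}\ge\pi^2/6 .\]
\end{cor}

\begin{theorem}\label{t:ball}
Let $\Gamma_n$ be the supremum of $\gamma^+(\partial K)$ over convex bodies $K\subset\R^n$. Then
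\[\limsup_{n\to\infty}n^{-1/4}\,\Gamma_n\le\tfrac12(2\pi)^{-1/4}=0.3158\ldots\]
\end{theorem}

\begin{rem}
Let $K=(-\infty,t]^m$, where $t\to\infty$ and $m(1-\Phi(t))\to v\in(0,\infty)$. Then $\gamma(K)\to e^{-v}$ and $\gamma^+(\partial K)\sim t\Psi(e^{-v})$. Thus Theorem \ref{t:gauss} is sharp for every value of $\gamma(K)$, and independent coordinates attain both constants in Corollary \ref{c:max}. Part \textup{(i)} with $1$ in place of $1/e$ is due to Nazarov; see \cite{KOS}, and \cite{CCK} for related anti-concentration bounds. Part \textup{(ii)} with an unspecified constant is due to Ding, Eldan and Zhai \cite{DEZ}.
\end{rem}

\begin{rem}
Ball \cite{Ball} proved $\Gamma_n\le4n^{1/4}$, and Nazarov \cite{Naz} proved that $\liminf n^{-1/4}\Gamma_n\ge e^{-5/4}=0.286\ldots$ The smallest earlier upper constant that we know of is $0.59$, due to Rai\v{c} \cite{Rai}. We do not determine the exact constant.
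\end{rem}

Three lemmas are needed. The first says that subtracting the gradient of a convex function from a Gaussian vector spreads it less than subtracting an independent copy of that gradient.

\begin{lemma}\label{l:convex}
Let $f$ and $g$ be convex Lipschitz functions on $\R^n$, and let $\varrho\in[0,1]$. Then
\[\E f\big(\varrho G+\sqrt{1-\varrho^2}\,G'-\nabla g(G)\big)\le\E f\big(G'-\nabla g(G)\big).\]
\end{lemma}

\begin{proof}
Convolve $f$ and $g$ with a narrow Gaussian density. As its width tends to zero, the functions converge uniformly, and the gradients converge boundedly and almost everywhere. We may therefore assume that $f$ and $g$ are smooth with bounded second derivatives. Let $V_\alpha:=G\cos\alpha+G'\sin\alpha-\nabla g(G)$ for $\alpha\in[0,\pi/2]$. Gaussian integration by parts gives
\begin{align*}
\frac{\mathrm d}{\mathrm d\alpha}\E f(V_\alpha)
&=\E\ip{\nabla f(V_\alpha)}{-G\sin\alpha+G'\cos\alpha}\\
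&=-\sin\alpha\,\E\operatorname{tr}\big[\nabla^2f(V_\alpha)(I\cos\alpha-\nabla^2g(G))\big]+\cos\alpha\sin\alpha\,\E\Delta f(V_\alpha)\\
&=\sin\alpha\,\E\operatorname{tr}\big[\nabla^2f(V_\alpha)\nabla^2g(G)\big].
\end{align*}
This is nonnegative, because both Hessians are positive semidefinite.
\end{proof}

For the next two lemmas and the proof of Theorem \ref{t:gauss}, fix $\eta$ and an arbitrary sequence of nonempty polyhedra, in arbitrary dimensions, with offsets at most $t$ and $t\to\infty$. All limits are along this sequence. Fix also $\delta\in(0,1]$ and $\tau>0$, and put $s:=\tau^2/t^2$. Let $(B_r)$ be a Brownian motion independent of $G'$ and $G''$, and define
\[X:=B_1,\quad X_r:=B_{1-r},\quad X':=X_s+\sqrt s\,G',\quad u:=u(X),\quad E:=\{0<M(X)\le\delta/t\}.\]
Given $X_s$, the vectors $X$ and $X'$ are independent, with mean $X_s$ and covariance $sI$. The next lemma is the positivity statement: moving $X'$ in the direction $-u$ rarely increases $M$.

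\begin{lemma}\label{l:pos}
For all $a,\beta>0$,
\[\PP\big(E,\ M(X'-au/t)>M(X')+\beta/t\big)\to0 .\]
\end{lemma}

\begin{proof}
Let $k\ge3$ be an integer, large in terms of $\tau,a,\beta$. The $k^6$ intervals $(k^{6j},k^{6j+6}]$ with $1\le j\le k^6$ are disjoint. So one of them, say $(D,k^6D]$, contains $tM(X)$ with probability at most $k^{-6}$. Put $S:=(k^2D/t)^2$. For large $t$ we have $s\le S\le1$. Let
\[X'':=X_S+\sqrt S\,G'',\qquad q:=\PP(tM(X'')>D\mid X_S).\]
Given $X_S$, the vectors $X$ and $X''$ are independent and identically distributed. By the Gaussian Poincar\'e inequality, a $1$-Lipschitz function of either has conditional variance at most $S$. Chebyshev's inequality gives
\[\E[1_E\,q]=\PP(E,\ tM(X'')>D)\le k^{-6}+\frac{2St^2}{(k^6D-1)^2}\le2k^{-6},\]
and therefore
\begin{equation}\label{e:q}
\PP(E,\ q>k^{-4})\le2k^{-2}.
\end{equation}

Now condition on a value of $X_S$ for which $q\le k^{-4}$. The function $f:=(M-D/t)_+$ is convex and $1$-Lipschitz, and $f(X'')\ne0$ with probability $q$. Hence $(\E f(X''))^2\le q\,\E f(X'')^2\le q(S+(\E f(X''))^2)$, which yields $t\,\E f(X'')\le2D$. For a fixed vector $w$ with $|w|=kD/t$, the laws of $X''$ and $X''-w$ are at total variation distance at most $|w|/\sqrt S=1/k$. Since
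\[f(X''-w)\le f(X'')+|w|\,1_{\{tM(X''-w)>D\}},\]
we get $t\,\E f(X''-w)\le2D+kD(q+1/k)\le4D$. The conditional correlation of $X$ and $X'$ is $1-s/S\in[0,1]$, and $u=\nabla M(X)$. So Lemma \ref{l:convex} applies, and it gives
\begin{equation}\label{e:4D}
t\,\E\big[f(X'-kDu/t)\mid X_S\big]\le t\,\E\big[f(X''-kDu/t)\mid X_S\big]\le4D\quad\text{on }\{q\le k^{-4}\}.
\end{equation}

We have $\ip{X'-X}{u}=-s\ip Xu+\sqrt{2s-s^2}\,\nu'$, with $\nu'$ standard normal and independent of $X$. On $E$ we have $\ip Xu\le2t$, so convexity gives
\[tM(X')\ge tM(X)+t\ip{X'-X}u\ge-2\tau^2-2\tau|\nu'| .\]
Suppose that the event in the lemma occurs and that $tM(X')\ge-D$. By convexity of $M$ along the ray from $X'$ in the direction $-u$,
\[tf(X'-kDu/t)\ge tM(X')+\beta kD/a-D\ge D(\beta k/a-2).\]
By \eqref{e:q}, \eqref{e:4D} and Markov's inequality, the probability in the lemma is, for large $t$, at most
\[2k^{-2}+\PP(2\tau^2+2\tau|\nu'|>k^6)+\frac4{\beta k/a-2}.\]
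This tends to zero as $k\to\infty$.
\end{proof}

On $E$, let $X^*$ be a vector which, given $X$ and $X_s$, has the law of $X'$ conditioned to lie in $K_{M(X)}$. Define
\[\xi:=\frac{\ip{X-X_s}u}{\sqrt s},\qquad\xi^*:=\frac{\ip{X^*-X_s}u}{\sqrt s},\qquad\theta:=\max\{h(X)/t,\eta\}\in[\eta,1].\]
As $u$ is the outer normal of $K_{M(X)}$ at $X$, we have $\xi^*\le\xi$. Also $\xi=\sqrt s\ip Xu+\sqrt{1-s}\,\nu$, with $\nu$ standard normal and independent of $X$. Hence, on $E$,
\begin{equation}\label{e:xi}
\xi^*\le\xi\le\bar\xi:=\tau\theta+\tau\delta/t^2+\sqrt{1-s}\,\nu\le2\tau+|\nu| .
\end{equation}
Let $\zeta(c):=\E[\phi(c+\nu)/\Phi(c+\nu)]$. This function is positive and continuous, and
\begin{equation}\label{e:one}
\int_0^\infty\zeta(c)\dint c=\int_\R\frac{\phi(r)}{\Phi(r)}\int_0^\infty\phi(r-c)\dint c\dint r=\int_\R\phi(r)\dint r=1 .
\end{equation}

\begin{lemma}\label{l:drift}
We have $\E[-\xi^*1_E]\ge\E[\zeta(\tau\theta)1_E]-o(1)$.
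\end{lemma}

\begin{proof}
We first show that, for every $a>0$,
\begin{equation}\label{e:inside}
\PP\big(E,\ X^*-au/t\notin K_{M(X)}\big)\to0 .
\end{equation}
Let $\kappa>0$. The number $\PP(X'\in K_{M(X)}\mid X,X_s)$ is the conditional distribution function of $M(X)$ given $X_s$, evaluated at $M(X)$. So it is less than $\kappa$ with probability at most $\kappa$. The probability in \eqref{e:inside} is therefore at most
\[\kappa+\kappa^{-1}\,\PP\big(E,\ M(X')\le M(X)<M(X'-au/t)\big).\]
On the last event, either the event of Lemma \ref{l:pos} occurs or $M(X)$ lies in $[M(X'),M(X')+\beta/t]$. Apply \eqref{e:anti} conditionally on $X_s$ and $X'$, and use \eqref{e:xi}. For any $b>0$, the second alternative has probability at most $\PP(2\tau+|\nu|>b)+(b+1)\beta/\tau$. Letting $t\to\infty$, $\beta\to0$, $b\to\infty$ and $\kappa\to0$, in this order, proves \eqref{e:inside}.

Now condition on $X$, on $X_s$, and on the projection of $X^*$ onto $u^\perp$. Since $K_{M(X)}$ is convex, $\xi^*$ is then a standard normal variable conditioned to lie in an interval $[\ell,r]$, where $-\infty\le\ell<r\le\bar\xi$. Fix $A\ge1$. If $\ell>-A$ and $\xi\le b$, then $X^*-(A+b)\sqrt s\,u\notin K_{M(X)}$. Using \eqref{e:inside} and then letting $b\to\infty$, we obtain
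\begin{equation}\label{e:ell}
\PP(E,\ \ell>-A)\to0 .
\end{equation}
Let $m_A(r)$ be the mean of a standard normal variable conditioned on $[-A,r]$, with $m_A(r):=-A$ for $r\le-A$. This function is continuous and nondecreasing, and $|m_A|\le A$. The mean of a truncated variable increases with both endpoints. So the conditional mean of $\xi^*$ is at most $m_A(\bar\xi)$ when $\ell\le-A$, and it is always at most $2\tau+|\nu|$. By \eqref{e:ell} and the Cauchy-Schwarz inequality,
\[\E[\xi^*1_E]\le\E[m_A(\bar\xi)1_E]+o(1)=\E[m_A(\tau\theta+\nu)1_E]+o(1).\]
As $A\to\infty$, $\E\,m_A(c+\nu)$ decreases to $-\zeta(c)$. By Dini's theorem, the convergence is uniform for $c\in[0,\tau]$. Since $\nu$ is independent of $X$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{t:gauss}}
Let $\Sigma$ denote the sum in the theorem. It suffices to show that $\limsup(\Sigma-\Psi(\gamma(K)))\le0$ along the sequence fixed above.

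For $z>0$ and $s\in(0,1]$, let $f_s^z(y):=\PP(y+\sqrt s\,G\in K_z)$. The process $r\mapsto f^z_{1-r}(B_r)$ is a martingale started at $\gamma(K_z)$. Since $\Psi\ge0$ and $\Psi''(v)=-1/v$, It\^o's formula gives
\begin{equation}\label{e:bruijn}
\Psi(\gamma(K_z))\ge\frac12\int_0^1I^z(s)\dint s,\qquad\text{where }I^z(s):=\E\,\frac{|\nabla f_s^z(X_s)|^2}{f_s^z(X_s)} .
\end{equation}
Let $\varphi_s$ be the density of $\sqrt s\,G$, and let $b^z_s(y)$ be the mean of $y+\sqrt s\,G$ conditioned to lie in $K_z$. Differentiation under the integral sign and the divergence theorem give two formulas for the gradient:
\[\nabla f_s^z(y)=f_s^z(y)\,\frac{b^z_s(y)-y}{s}=-\int_{\partial K_z}u(x)\,\varphi_s(x-y)\dint\mathcal H^{n-1}(x).\]
Their inner product yields
\[\frac{|\nabla f_s^z(y)|^2}{f_s^z(y)}=\frac1s\int_{\partial K_z}\ip{u(x)}{y-b^z_s(y)}\,\varphi_s(x-y)\dint\mathcal H^{n-1}(x).\]
Integrate over $z\in(0,\delta/t]$ using the coarea formula, set $y=X_s$, and take expectations. Fubini's theorem applies by \eqref{e:xi}, and we get
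\[\int_0^{\delta/t}I^z(s)\dint z=\frac1{\sqrt s}\,\E[-\xi^*1_E].\]
In particular, $\E[-\xi^*1_E]\ge0$ for every $\tau\in(0,t]$.

Fix $T>0$, substitute $s=\tau^2/t^2$ in \eqref{e:bruijn}, and keep only $\tau\le T$. By Lemma \ref{l:drift} and dominated convergence,
\begin{align*}
\frac t\delta\int_0^{\delta/t}\Psi(\gamma(K_z))\dint z&\ge\frac1\delta\int_0^T\E[-\xi^*1_E]\dint\tau\\
&\ge\frac1\delta\,\E\Big[1_E\int_0^T\zeta(\tau\theta)\dint\tau\Big]-o(1)\ge\frac{c_T}\delta\,\E\Big[\frac{1_E}\theta\Big]-o(1),
\end{align*}
where $c_T:=\int_0^{\eta T}\zeta(c)\dint c$. By \eqref{e:prism}, for large $t$,
\[\frac1\delta\,\E\Big[\frac{1_E}\theta\Big]=\frac t\delta\int_0^{\delta/t}\sum_i\frac{\gamma^+(F_i(z))}{\max\{h_i,\eta t\}}\dint z\ge e^{-2\delta}\,\Sigma .\]
By \eqref{e:naz}, $0\le\gamma(K_z)-\gamma(K)\le(t+2)\delta/t\le2\delta$ for $z\in[0,\delta/t]$. If $\omega$ is the modulus of continuity of $\Psi$, it follows that
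\[\Sigma\le c_T^{-1}e^{2\delta}\big(\Psi(\gamma(K))+\omega(2\delta)+o(1)\big).\]
By \eqref{e:one}, $c_T\to1$ as $T\to\infty$. Letting $t\to\infty$, $T\to\infty$ and $\delta\to0$ completes the proof. \qed

\subsection{Proof of Corollary \ref{c:max}}
For (i), let $t=\sqrt{2\ln m}$. Since $\gamma^+(F_i)\le\phi(h_i)$, the facets with $h_i>t$ contribute at most $m\phi(t)\le1$. Delete the corresponding half-spaces and apply Theorem \ref{t:gauss}.

For (ii), write $\mu_k:=\E M^{(k)}$ and $W_k:=\mu_k(M^{(k)}-\mu_k)$. We may pass to a subsequence along which $\Var W_k$ is bounded and converges to the lower limit, and along which $W_k$ converges in distribution to some $W$. The event $\{M^{(k)}\le t\}$ corresponds to a polyhedron with all offsets equal to $t$. By Theorem \ref{t:gauss}, the density of $W_k$ at $z$ is at most
\[(1+z/\mu_k^2)\big(\Psi(\PP(W_k\le z))+\varepsilon_1(\mu_k+z/\mu_k)\big).\]
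So the distribution function of $W$ is dispersed, and the claim follows from Lemma \ref{A:gumbel} and Fatou's lemma. \qed

\subsection{Proof of Theorem \ref{t:ball}}
Consider a sequence of convex bodies $K\subset\R^n$, $n\to\infty$. Translating $K$ so that its point nearest to the origin becomes the origin decreases $|x|$ on $K$, and so does not decrease $\gamma^+(\partial K)$. By continuity of $\gamma^+(\partial K)$ in the Hausdorff metric, we may assume that $K$ is a polytope with all $h_i>0$.

Fix $L>1$ and put $\theta_i:=n^{-1/4}h_i$. The divergence theorem gives
\[\sum_ih_i\gamma^+(F_i)=\int_K(n-|x|^2)\dint\gamma\le\sqrt{2n}.\]
So the facets with $\theta_i>L$ contribute at most $\sqrt2\,n^{1/4}/L$. We delete these half-spaces and call the result $K$ again. By \eqref{e:naz}, the facets with $\theta_i<1/L$ contribute at most $n^{1/4}/L+1$. For $J\subset\R$ and $k\in\{-1,0,1\}$, define
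\[\mu_k(J):=n^{-1/4}\sum_{i:\,\theta_i\ge1/L}\theta_i^k\,\gamma^+\big(F_i\cap\{|x|-\sqrt n\in J\}\big).\]
It remains to bound $\mu_0(\R)$ for fixed $L$.

Let $S_n(r)$ be the proportion of the sphere of radius $\sqrt n+r$ that lies in $K$. It is nonincreasing in $r$, so we may assume that $S_n\to S$ pointwise. Let $q_n(r)$ be $1+r/\sqrt n$ times the density of $|G|$ at $\sqrt n+r$. By Stirling's formula, $q_n(r)\to q(r):=\pi^{-1/2}e^{-r^2}$ uniformly. Polar coordinates give
\begin{equation}\label{e:mu1}
\mu_1(J)\le\int_Jq_n\dint(-S_n).
\end{equation}
We claim that, if $J=[a,b]$ and $S$ is continuous at $a<b$, then
\begin{equation}\label{e:mu-1}
\limsup_{n\to\infty}\mu_{-1}(J)\le\Psi_J\int_Jq(r)\dint r,\qquad\text{where }\Psi_J:=\max_{S(b)\le v\le S(a)}\Psi(v).
\end{equation}

To prove this, fix $\tau,\delta>0$, and put $s=\tau^2/\sqrt n$, $X=B_1$ and $y=B_{1-s}$. The polyhedron $(K-y)/\sqrt s$ has offsets $h_i^y=(h_i-\ip y{u_i})/\sqrt s$. Let $K'$ be the intersection of those of its half-spaces with $h_i^y\le2L\tau$. Given $X=x$ with $\ip x{u_i}\ge h_i$, we have $h_i^y\le\tau\theta_i+\sqrt{1-s}\,\nu_i$, with $\nu_i$ standard normal, and equality holds if $x\in F_i$. Taking for $i$ a constraint that $X$ violates shows that
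\[0\le\E\big[\gamma(K')-\PP(X\in K\mid y)\big]\le1-\Phi(L\tau).\]
Let $\Omega$ be the event that $|y|-\sqrt{(1-s)n}\in[a-\delta,b+\delta]$. Given $X=x$ with $|x|-\sqrt n$ bounded, $|y|-\sqrt{(1-s)n}$ differs from $|x|-\sqrt n$ by a quantity that tends to zero in probability. Hence $\PP(\Omega)\to\int_{a-\delta}^{b+\delta}q$, and all limit points of $\PP(X\in K\mid\Omega)=\E[S_n(|X|-\sqrt n)\mid\Omega]$ lie in $[S(b+2\delta),S(a-2\delta)]$. Apply Theorem \ref{t:gauss} to $K'$ with $t=2L\tau$ and $\eta=1/(2L^2)$, multiply by $1_\Omega$, and take expectations. By Jensen's inequality,
\begin{multline*}
\sum_i\sqrt s\int_{F_i}\E\bigg[\frac{1_\Omega\,1_{\{h_i^y\le2L\tau\}}}{\max\{h_i^y,\tau/L\}}\,\bigg|\,X=x\bigg]\dint\gamma^+(x)\\
\le\PP(\Omega)\,\Psi\big(\E[\gamma(K')\mid\Omega]\big)+\varepsilon_\eta(2L\tau).
\end{multline*}
Since $\sqrt s/(\tau\theta_i)=n^{-1/4}/\theta_i$, the left side is at least $\mu_{-1}(J)$ times a factor that tends to one as $n\to\infty$ and then $\tau\to\infty$. Letting $\delta\to0$ afterwards proves \eqref{e:mu-1}.

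By \eqref{e:mu1} and $\mu_0\le L\mu_1$, the upper limit of the $\mu_0$-mass outside $[-A,A]$ tends to zero as $A\to\infty$. Partition $[-A,A]$ into short intervals $J=[a,b]$ whose endpoints are continuity points of $S$. Put $\Delta_J:=S(a)-S(b)$ and $q_J:=\max_Jq$. Since $\mu_0(J)^2\le\mu_{-1}(J)\mu_1(J)$, we have
\[\limsup_{n\to\infty}\mu_0(J)\le q_J\sqrt{|J|\,\Psi_J\Delta_J}.\]
Fix $\kappa>0$. At most $1/\kappa$ intervals have $\Delta_J>\kappa$, and their contribution vanishes as the mesh tends to zero. The others contribute at most $(\sum q_J^2|J|)^{1/2}(\sum\Psi_J\Delta_J)^{1/2}$. Letting the mesh and then $\kappa$ tend to zero, we conclude that
\[\limsup_{n\to\infty}\mu_0(\R)\le\Big(\int_\R q^2\Big)^{1/2}\Big(\int_0^1\Psi\Big)^{1/2}=\tfrac12(2\pi)^{-1/4}.\]
Finally, let $L\to\infty$. \qed

\section{Voronoi and Laguerre Mosaics}

We now return to mosaics. The next theorem assumes nothing about the dependence between the nuclei, or about how the intensity scales with $n$.

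\begin{theorem}\label{t:vor}
For each $n$, let $N_n$ be an almost surely nonempty stationary point process in $\R^n$ with finite intensity. Given $N_n$, let $Y_n$ be uniform in $Z_{0,n}-c(Z_{0,n})$, where $Z_{0,n}$ is the zero cell of its Voronoi mosaic. Then, for every $s\ge1$ and every sequence $R_n>0$,
\begin{equation}\label{e:tail}
\liminf_{n\to\infty}\Big(\PP(|Y_n|>s^{1/n}R_n)-\PP(|Y_n|>R_n)^s\Big)\ge0 .
\end{equation}
If $\sigma_n^2:=\E|Y_n|^2$ is finite, then
\begin{equation}\label{e:var}
\liminf_{n\to\infty}\,n^2\,\E\left(\frac{|Y_n|}{\sigma_n}-1\right)^2\ge\frac{\pi^2}6 .
\end{equation}
If the expression in \eqref{e:var} converges to $\pi^2/6$, then $n(1-|Y_n|/\sigma_n)$ converges in distribution to a Gumbel variable minus its mean.
\end{theorem}

\begin{rem}
By \eqref{e:tail}, an annulus with radii $R$ and $s^{1/n}R$ contains $Y_n$ with probability at most $\max_{0\le v\le1}(v-v^s)+o(1)$. For Poisson nuclei, \eqref{e:poisson} shows that this bound is attained and that equality holds in \eqref{e:tail} and \eqref{e:var}. We make no claim about the rate of convergence, which our proof leaves very slow because of the pigeonhole argument in Lemma \ref{l:pos}.
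\end{rem}

Next, define Ludwig's constant by
\[\ldiv_n:=\lim_{m\to\infty}m^{2/n}\inf\int_{[0,1]^n}|P(x)|\dint x,\]
where the infimum is over power functions with at most $m$ nuclei and nonnegative weights. Ludwig \cite{Lud} proved that the limit exists and has the following meaning. Let $K\subset\R^{n+1}$ be a convex body with $C^2$ boundary of positive curvature and affine surface area $\operatorname{as}(K)$. Then the least volume of the symmetric difference between $K$ and a polytope with at most $m$ facets is asymptotic to
\[\tfrac12\ldiv_n\,\operatorname{as}(K)^{(n+2)/n}\,m^{-2/n}\qquad\text{as }m\to\infty.\]
Put
\begin{equation}\label{e:C}
C_*:=\int_0^1\frac{1-2^{-t}}t\dint t+\int_0^\infty2^{-e^t}\dint t=0.968\ldots
\end{equation}
Kur \cite{Kur} proved that $\limsup_{n\to\infty}\ldiv_n\le C_*/(\pi e)$. We prove the matching lower bound, which is \cite[Conjecture 1]{HK}.

\begin{theorem}\label{t:ldiv}
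We have
\[\lim_{n\to\infty}\ldiv_n=\frac{C_*}{\pi e}.\]
\end{theorem}

Both theorems follow from one proposition. It allows approximate stationarity, so that it also applies to configurations in a cube.

\begin{prop}\label{p:main}
For each $n$, let $\Pi_n$ be a random weighted set in $\R^n$ that almost surely has no nucleus at the origin, and let $r_n>0$. Let $P_n$ be its power function, let $\rho_n$ be the norm of the nucleus that attains $P_n(0)$, and put
\[W_n:=-\frac n{2r_n^2}\,P_n(0).\]
Assume that
\begin{enumerate}
\item[(a)] the total variation distance between the laws of $\Pi_n-v$ and $\Pi_n$ tends to zero, uniformly over $|v|\le r_n$;
\item[(b)] $\PP(\rho_n<(1-\eta)r_n,\ |W_n|\le D)\to0$ for all $\eta,D>0$.
\end{enumerate}
Then every pointwise limit of a subsequence of the distribution functions of $W_n$ is dispersed.
\end{prop}

\subsection{Proof of Proposition \ref{p:main}}
We work along the subsequence, call the limit $F$, and write $r=r_n$. Fix $\tau\ge1$ and $\eta\in(0,1/4)$, and put
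\[\sigma:=\tau r/n,\qquad t:=\tau/(1-2\eta).\]
For a nucleus $p$, define
\[u_p:=\frac p{|p|},\qquad\beta_p:=\frac{\tau|p|}r,\qquad c_p:=\frac n{2r^2}(|p|^2-w_p)+\frac{\tau^2}2 .\]
Let $G$ be independent of $\Pi_n$. Expanding $|\sigma G-p|^2$ gives
\begin{equation}\label{e:lin}
\widetilde W:=\max_p\,(\beta_p\ip G{u_p}-c_p)=-\frac n{2r^2}\,P_n(\sigma G)+\frac{\tau^2}2\Big(\frac{|G|^2}n-1\Big).
\end{equation}
The maximum is attained at the nucleus $p^*$ whose cell contains $\sigma G$. Given $\Pi_n$, the event $\{\widetilde W\le z\}$ says that $G$ lies in the set
\[K(z):=\bigcap_p\{x:\ip x{u_p}\le h_p(z)\},\qquad h_p(z):=(z+c_p)/\beta_p .\]
Let $K'(z)$ be the intersection of those half-spaces with $h_p(z)\le t$. There are finitely many of them, because the weights are bounded.

We first describe $p^*$. Put
\[\rho:=|p^*-\sigma G|,\qquad\nu:=\ip G{p^*-\sigma G}/\rho,\qquad W:=-\frac n{2r^2}P_n(\sigma G).\]
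We have $\sigma|G|/r\to0$ in probability. By (a), up to a vanishing total variation error, $\Pi_n-\sigma G$ is independent of $G$ and has the law of $\Pi_n$. Up to the same error, $(\rho,W)$ has the law of $(\rho_n,W_n)$, and $\nu$ is an independent standard normal variable. Write $o_P(1)$ for terms that tend to zero in probability. By \eqref{e:lin}, $\widetilde W=W+o_P(1)$. So the distribution function $\widetilde F$ of $\widetilde W$ converges to $F$ at its continuity points. Moreover,
\begin{equation}\label{e:top}
\beta_{p^*}\ip G{u_{p^*}}=\frac\tau r\ip G{p^*}=\frac{\tau\rho}r\,\nu+\tau^2+o_P(1).
\end{equation}

Let $\mathcal L$ be the event $\{\rho\ge(1-\eta)r\}$. On $\mathcal L$ we have $|p^*|=\rho(1+o_P(1))$, and so
\[\ip G{u_{p^*}}=\nu+\tau r/\rho+o_P(1)\le\nu+t-\eta\tau+o_P(1).\]
Define $\mathcal E:=\{\beta_{p^*}\ge(1-2\eta)\tau,\ \ip G{u_{p^*}}\le t\}$ and $\alpha:=1-\Phi(\eta\tau)$. We have shown that $\limsup\PP(\mathcal L\setminus\mathcal E)\le\alpha$. Together with (b), this gives, for all $a<b$,
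\begin{equation}\label{e:good}
\limsup_{n\to\infty}\PP(a<\widetilde W\le b,\ \mathcal E^c)\le\alpha .
\end{equation}

Next we compare $K'(z)$ with $K(z)$ for fixed $z$. If $G\in K'(z)\setminus K(z)$, then $\widetilde W>z$ and
\[t<h_{p^*}(z)=\ip G{u_{p^*}}-(\widetilde W-z)/\beta_{p^*}.\]
This cannot happen on $\mathcal E$. On $\mathcal L^c$, by \eqref{e:top}, it forces $z<\widetilde W<z+\tau|\nu|+\tau^2+o_P(1)$, and by (b) this has probability tending to zero. Therefore
\begin{equation}\label{e:delete}
0\le\E\,\gamma(K'(z))-\widetilde F(z)\le\alpha+o(1).
\end{equation}

Now condition on $\Pi_n$. By the coarea formula, the density of $\widetilde W$ on $\{p^*=p\}$ at $z$ is $1/\beta_p$ times the $\gamma^+$-measure of the facet of $K(z)$ that belongs to $p$. On this facet, $\ip x{u_p}=h_p(z)$. So a facet that contributes to $\mathcal E$ lies in $\partial K'(z)$ and has $\beta_p\ge(1-2\eta)\tau$. By Theorem \ref{t:gauss},
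\begin{align*}
\PP(a<\widetilde W\le b,\ \mathcal E\mid\Pi_n)&\le\int_a^b\frac{\gamma^+(\partial K'(z))}{(1-2\eta)\tau}\dint z\\
&\le\frac1{(1-2\eta)^2}\int_a^b\big(\Psi(\gamma(K'(z)))+\varepsilon_1(t)\big)\dint z .
\end{align*}
Take expectations and apply Jensen's inequality to $\Psi$. Let $\omega$ again be the modulus of continuity of $\Psi$. By \eqref{e:good} and \eqref{e:delete}, for continuity points $a<b$ of $F$,
\[F(b)-F(a)\le\alpha+\frac1{(1-2\eta)^2}\int_a^b\big(\Psi(F(z))+\omega(\alpha)+\varepsilon_1(t)\big)\dint z .\]
The function $F$ depends on neither $\tau$ nor $\eta$. Letting $\tau\to\infty$ and then $\eta\to0$ gives \eqref{e:disp}. \qed

\subsection{Proof of Theorem \ref{t:vor}}
Given any sequence $r_n>0$, assign the weight $r_n^2$ to every point of $N_n$. By \eqref{e:dist}, $\rho_n$ has the law of $|Y_n|$, and
\[W_n=\frac n2\Big(1-\frac{\rho_n^2}{r_n^2}\Big).\]
Condition (a) holds by stationarity. Condition (b) holds because $|W_n|\le D$ implies $\rho_n^2\ge(1-2D/n)r_n^2$.

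For \eqref{e:tail}, take $r_n=R_n$. By Helly's theorem, every subsequence has a further subsequence along which the distribution functions of $W_n$ converge to some $F$. By Proposition \ref{p:main} and Lemma \ref{A:gumbel}, $F$ is dispersed and continuous. Since $\frac n2(1-s^{2/n})\to-\ln s$, the two probabilities in \eqref{e:tail} converge to $F(-\ln s)$ and $F(0)$. Lemma \ref{A:gumbel} gives $F(-\ln s)\ge F(0)^s$.

For \eqref{e:var}, take $r_n=\sigma_n$ and put $V_n:=n(1-\rho_n/\sigma_n)$. Consider a subsequence along which $\E V_n^2$ has a finite limit. Along it, $V_n$ is tight and $W_n-V_n\to0$ in probability. So any limit in distribution $W$ of $V_n$ has a dispersed distribution function. By Fatou's lemma and Lemma \ref{A:gumbel},
\[\lim\E V_n^2\ge\E W^2\ge\Var W\ge\pi^2/6 .\]
If the limit equals $\pi^2/6$, then $\E W=0$ and $W$ is a translate of a Gumbel variable. \qed

\subsection{Proof of Theorem \ref{t:ldiv}}
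For each $n$, choose $m=m_n$ so large that $r_n:=(m\kappa_n)^{-1/n}\le1/n$ and that some weighted set with at most $m$ nuclei has a power function $P$ satisfying
\[m^{2/n}\int_{[0,1]^n}|P(x)|\dint x\le\ldiv_n+\frac1n .\]
Let $\Pi_n$ be this set translated by $-U$, where $U$ is uniform in $[0,1]^n$. For $|v|\le r_n$, the laws of $U$ and $U+v$ are at total variation distance at most $\sqrt n\,r_n$, so (a) holds. A union bound over the nuclei gives
\[\PP(\rho_n<(1-\eta)r_n)\le m\kappa_n(1-\eta)^nr_n^n=(1-\eta)^n,\]
so (b) holds. Since $\kappa_n^{2/n}\sim2\pi e/n$, we have
\[m^{2/n}\int_{[0,1]^n}|P(x)|\dint x=\frac2{n\kappa_n^{2/n}}\,\E|W_n|=\frac{1+o(1)}{\pi e}\,\E|W_n| .\]
By Kur's upper bound, $\E|W_n|$ is bounded, and so $W_n$ is tight. By Proposition \ref{p:main}, every subsequential limit $W$ has a dispersed distribution function. Lemma \ref{A:gumbel} gives $\E|W|\ge C_*$, and Fatou's lemma then yields $\liminf\E|W_n|\ge C_*$. Hence $\liminf\ldiv_n\ge C_*/(\pi e)$, which matches the upper bound. \qed

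\appendix
\section{Comparison with the Gumbel Law}

\begin{lemma}\label{A:gumbel}
A dispersed function $F$ is continuous and satisfies
\[F(z-d)\ge F(z)^{e^d}\qquad\text{for all }z\in\R\text{ and }d\ge0 .\]
If, in addition, $F$ is the distribution function of a random variable $W$, then $\E|W|\ge C_*$ and $\Var W\ge\pi^2/6$. Equality in the variance bound holds only if $W$ is a translate of a standard Gumbel variable.
\end{lemma}

\begin{proof}
By \eqref{e:disp}, $F$ is Lipschitz and $F'\le\Psi(F)$ almost everywhere. The Gumbel quantile function $Q(v):=-\ln\ln(1/v)$ satisfies $Q'=1/\Psi$. Hence $Q\circ F$ is $1$-Lipschitz on the open interval where $0<F<1$. Since $Q$ is unbounded at both ends of $(0,1)$, this interval is either all of $\R$ or empty. In the second case $F\equiv0$ or $F\equiv1$, and there is nothing to prove. In the first case $Q(F(z-d))\ge Q(F(z))-d$, which is the stated inequality.

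Suppose now that $F$ is the distribution function of $W$. Then $\Lambda:=Q(F(W))$ is a standard Gumbel variable, and it is a nondecreasing $1$-Lipschitz function of $W$. If $(W',\Lambda')$ is an independent copy of $(W,\Lambda)$, then
\[\Var W=\tfrac12\E(W-W')^2\ge\tfrac12\E(\Lambda-\Lambda')^2=\pi^2/6 .\]
Equality forces $W-\Lambda$ to be constant. Finally, $|W|\ge|\Lambda-Q(F(0))|$, and $\E|\Lambda-c|$ is smallest at the median $c=-\ln\ln2$. There it equals
\[\int_0^\infty\big(1-2^{-e^{-z}}\big)\dint z+\int_0^\infty2^{-e^z}\dint z,\]
which is the constant $C_*$ of \eqref{e:C}.
\end{proof}

\end{document}
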